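\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator\exc{exc}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\supp{supp}
\newcommand\CS{\textnormal{\textsc{CircularShift}}\xspace}
\newcommand\R{\mathbb{R}}

\begin{document}

\title{Permutation Wordle and the sign of a permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kutin, Smithline, and Vatter proved that, for every $r$, no strategy for
Permutation Wordle solves more secrets within $r$ guesses than \CS. We give a
short proof that needs neither descent monomials nor Koszul complexes.
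Cancellation between even and odd permutations shows that the numbers of
secrets solved by one strategy within $r$ guesses and by another within $n-r$
guesses add up to at most $n!$. Two copies of \CS attain this bound, so neither
can be improved. The same argument proves Smithline's extension to the
multicolor game.
\end{abstract}

\maketitle

\section{Introduction.}
\label{sec:intro}

Once a problem is solved, George P\'olya~\cite{polya} tells us to ask, ``Can
you derive the result differently? Can you see it at a glance?'' We put these
questions to a recent theorem about a guessing game, and find that the best
strategy for the game can be used to certify its own optimality.

In Permutation Wordle, one player hides a permutation of
$[n]=\{1,\dots,n\}$. The other tries to name it, and is told after each attempt
which positions were right. Kutin and Smithline~\cite{KS} introduced the game
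together with a strategy, \CS. They showed that its performance is described by
the Eulerian numbers, and they conjectured that it maximizes the chance of
finishing within $r$ guesses, for all $r$ at once. Hiveley~\cite{hiveley}
obtained partial results for short games and restricted strategies.

Kutin, Smithline, and Vatter~\cite{KSV} proved the conjecture, even allowing
guesses that are not permutations. Their proof has two steps. The first bounds
the number of solved secrets by the dimension of a space of polynomial
functions. The second, and harder, computes that dimension by straightening
monomials into the descent basis of Garsia and Stanton~\cite{GS}.
Smithline~\cite{smithline} later carried out the second step with filtered
Koszul complexes, which allowed him to treat a multicolor version of the game.

We keep the first step and observe that it nearly contains the second. Applied
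to \CS, it gives a \emph{lower} bound on the dimension. The pigeonhole
principle shows that the spaces for $r$ guesses and for $n-r$ guesses become
orthogonal when one of them is multiplied by the sign function. A lower bound
for one space is therefore an upper bound for the other, and this upper bound
is exactly the one we need.

Section~\ref{sec:game} describes the game and the strategy.
Sections~\ref{sec:eulerian} and~\ref{sec:count} reprove two known facts: the
symmetry of the Eulerian numbers and the number of guesses that \CS takes. In
Section~\ref{sec:proof} we prove optimality, and in Section~\ref{sec:color} we
add colors. These arguments assume nothing beyond a first course in linear
algebra. Section~\ref{sec:earlier} compares them with earlier work, and
Section~\ref{sec:open} raises two questions.

\section{The game and the strategy.}
\label{sec:game}

Fix $n\ge1$. The \emph{secret} is a permutation $\sigma\in S_n$, and a
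\emph{guess} is any word $\gamma\in[n]^n$. The \emph{feedback} that $\sigma$
gives to $\gamma$ is the set
\[
	U=\{i \mid \gamma(i)=\sigma(i)\}.
\]
Positions outside $U$ are \emph{wrong}. A \emph{deterministic strategy} chooses
each guess as a function of the feedback received so far. It \emph{solves
$\sigma$ within $r$ guesses} if, when it is played against $\sigma$, one of its
first $r$ guesses equals $\sigma$.

It helps to picture the positions $1,\dots,n$ arranged clockwise around a
circle.

\begin{definition}[\CS~\cite{KS}]
Begin by guessing the identity permutation. After an unsuccessful guess, leave
the correct values where they are, and move the value in each wrong position
clockwise to the next wrong position.
\end{definition}

Table~\ref{tab:game} shows a sample game.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c|c}
	round & guess & feedback & total distance \\ \hline
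	$1$ & $12345$ & $\varnothing$ & $15$ \\
	$2$ & $51234$ & $\varnothing$ & $10$ \\
	$3$ & $45123$ & $\{2,5\}$ & $5$ \\
	$4$ & $25413$ & $\{1,2,3,4,5\}$ & $0$
\end{tabular}
\end{center}
\caption{\CS against the secret $25413$. The last column is explained in
Section~\ref{sec:count}.}
\label{tab:game}
\end{table}

\section{Eulerian numbers.}
\label{sec:eulerian}

\begin{definition}
An \emph{excedance} of $\pi\in S_n$ is a position $i$ with $\pi(i)>i$, and
$\exc(\pi)$ is the number of these. The \emph{Eulerian number} $A(n,k)$ counts
the $\pi\in S_n$ with $\exc(\pi)=k$. We write
\[
	E_r=\sum_{k=0}^{r-1}A(n,k)
\]
for the number of permutations in $S_n$ with fewer than $r$ excedances.
\end{definition}

Position $n$ is never an excedance, so $E_r=n!$ for $r\ge n$. The only other
property we need is a classical symmetry.

\begin{proposition}
\label{prop:symmetry}
We have $A(n,k)=A(n,n-1-k)$. Consequently, $E_r+E_{n-r}=n!$ for $1\le r<n$.
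\end{proposition}

\begin{proof}
Define an involution $\pi\mapsto\pi^*$ of $S_n$ by
\[
	\pi^*(i)=n+1-\pi(n-i)\quad\text{for } i<n,
	\qquad
	\pi^*(n)=n+1-\pi(n).
\]
For $i<n$, we have $\pi^*(i)>i$ if and only if $\pi(n-i)\le n-i$. Hence
$\exc(\pi^*)=n-1-\exc(\pi)$, which proves the symmetry. It follows that
$E_{n-r}$ counts the permutations with at least $r$ excedances, while $E_r$
counts the rest.
\end{proof}

\section{Counting the guesses.}
\label{sec:count}

\begin{theorem}[Kutin and Smithline~\cite{KS}]
\label{thm:count}
\CS solves the secret $\sigma$ in exactly $1+\exc(\sigma)$ guesses. It
therefore solves $A(n,k)$ secrets in exactly $k+1$ guesses, and $E_r$ secrets
within $r$ guesses.
\end{theorem}

The idea is that the moving values together travel one lap of the circle per
round.

\begin{proof}
Every guess of \CS is a permutation. Define the \emph{distance} of a value to
be the number of clockwise steps, between $0$ and $n-1$, from its position in
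the current guess to its position in $\sigma$. The total distance of all the
values is zero exactly when the guess is $\sigma$.

The value $\sigma(i)$ starts in position $\sigma(i)$ and belongs in position
$i$. Its initial distance is $i-\sigma(i)+n$ if $i$ is an excedance, and
$i-\sigma(i)$ otherwise. So the initial total is $n\exc(\sigma)$.

After an unsuccessful guess, each misplaced value advances to the next wrong
position. It cannot overshoot its destination, because that destination is also
a wrong position. The arcs from each wrong position to the next cover the
circle once, so the total distance drops by exactly $n$. It reaches zero after
$\exc(\sigma)$ unsuccessful guesses.
\end{proof}

\section{Proof of optimality.}
\label{sec:proof}

Here is the theorem we are after. It is~\cite[Theorem~10]{KSV}, with $r$ in
place of $d+1$.

\begin{theorem}[Kutin, Smithline, and Vatter]
\label{thm:opt}
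For every $r\ge1$, every deterministic strategy solves at most
$E_r=\sum_{k=0}^{r-1}A(n,k)$ secrets within $r$ guesses.
\end{theorem}

By Theorem~\ref{thm:count}, \CS attains all of these bounds simultaneously. As
in~\cite{KSV}, averaging extends the result to strategies that use randomness.

\begin{corollary}
\label{cor:random}
Against a uniformly random secret, any strategy, randomized or not, finishes
within $r$ guesses with probability at most $E_r/n!$, and takes at least
$(n+1)/2$ guesses on average. \CS achieves equality in both statements.
\end{corollary}

\begin{proof}[Proof (assuming Theorem~\ref{thm:opt})]
Condition on the strategy's random choices, which are independent of the
secret. What remains is a deterministic strategy, so the conditional
probability of finishing within $r$ guesses is at most $E_r/n!$. Averaging
gives the first bound. The number $T$ of guesses then satisfies
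\[
	\mathbb{E}[T]=\sum_{r\ge0}\Pr(T>r)\ \ge\ \sum_{r\ge0}\Bigl(1-\frac{E_r}{n!}\Bigr).
\]
By Theorem~\ref{thm:count}, equality holds throughout for \CS. By
Proposition~\ref{prop:symmetry}, its number of guesses is distributed
symmetrically about $(n+1)/2$.
\end{proof}

To prove Theorem~\ref{thm:opt}, we work in the $n!$-dimensional space of real
functions on $S_n$, with the usual inner product
\[
	\langle f,g\rangle=\sum_{\sigma\in S_n}f(\sigma)g(\sigma).
\]
The \emph{support} of $f$, written $\supp f$, is the set of secrets at which $f$
is nonzero. Let $x_i$ be the function $\sigma\mapsto\sigma(i)$, and for $r\ge1$
let
\[
	L_r=\operatorname{span}\{x_1^{a_1}\cdots x_n^{a_n}\mid 0\le a_i<r\text{ for all } i\}.
\]
This is the space called $V_{r-1}$ in~\cite{KSV}. We prove two inequalities for
its dimension.

\subsection*{From strategies to dimensions.}

The first inequality comes from~\cite{KSV}, as does the polynomial in its
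proof. We arrange the argument as an induction.

\begin{proposition}
\label{prop:strategy}
For $r\ge1$, a deterministic strategy solves at most $\dim L_r$ secrets within
$r$ guesses.
\end{proposition}

\begin{proof}
Orthogonality to $L_r$ amounts to $\dim L_r$ homogeneous linear equations. Thus
any set of more than $\dim L_r$ secrets contains the support of a nonzero
function orthogonal to $L_r$, and it suffices to prove the following claim.
\begin{quote}
\emph{If $w\ne0$ is orthogonal to $L_r$, then every deterministic strategy
fails to solve some secret in $\supp w$ within $r$ guesses.}
\end{quote}
Since $1\in L_r$, the values of such a $w$ sum to zero, so its support contains
at least two secrets. This settles the case $r=1$.

Now let $r>1$, and let $\gamma$ be the strategy's first guess. Among the
feedback sets given to $\gamma$ by secrets in $\supp w$, choose one, $U$, of
least size. Put
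\[
	P=\prod_{i\notin U}\bigl(x_i-\gamma(i)\bigr).
\]
Then $P(\sigma)\ne0$ exactly when the feedback from $\sigma$ is a subset of $U$.
By the choice of $U$, the support of $Pw$ consists precisely of those secrets
in $\supp w$ whose feedback equals $U$. In particular, $Pw\ne0$. For every
$f\in L_{r-1}$ we have $Pf\in L_r$, and so
\[
	\langle Pw,f\rangle=\langle w,Pf\rangle=0.
\]
Hence $Pw$ is orthogonal to $L_{r-1}$. As before, its support contains at least
two secrets, so $U\ne[n]$ and the first guess solves none of them. The play
that follows the feedback $U$ is itself a deterministic strategy. By induction,
some secret in $\supp(Pw)$ survives the next $r-1$ guesses as well.
\end{proof}

\subsection*{Even and odd permutations.}

The second inequality takes the place of the dimension computation.

\begin{proposition}
\label{prop:sign}
For $1\le r<n$, we have $\dim L_r+\dim L_{n-r}\le n!$.
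\end{proposition}

\begin{proof}
Let $f$ be one of the monomials spanning $L_r$, and $g$ one of those spanning
$L_{n-r}$. The $n$ exponents of $fg$ all lie in $\{0,1,\dots,n-2\}$, so two of
them are equal, say those of $x_i$ and $x_j$. Swapping the entries in positions
$i$ and $j$ of a permutation preserves the value of $fg$ and reverses the sign.
Therefore the terms of the following sum cancel in pairs:
\[
	\langle f,\sgn\cdot g\rangle=\sum_{\sigma\in S_n}\sgn(\sigma)f(\sigma)g(\sigma)=0.
\]
So multiplication by $\sgn$ maps $L_{n-r}$ injectively into the orthogonal
complement of $L_r$.
\end{proof}

\subsection*{Playing one strategy against another.}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
If $r\ge n$, then $E_r=n!$ and there is nothing to prove. Suppose that $r<n$ and
that a deterministic strategy solves $N$ secrets within $r$ guesses. Then
\begin{equation}
\label{eq:chain}
	N\ \le\ \dim L_r\ \le\ n!-\dim L_{n-r}\ \le\ n!-E_{n-r}\ =\ E_r.
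\end{equation}
The first inequality is Proposition~\ref{prop:strategy}, and the second is
Proposition~\ref{prop:sign}. The third is Proposition~\ref{prop:strategy}
again, now applied to \CS, which solves $E_{n-r}$ secrets within $n-r$ guesses.
The equality is Proposition~\ref{prop:symmetry}.
\end{proof}

For example, take $n=5$, where the Eulerian numbers are $1,26,66,26,1$. Because
\CS solves $27$ secrets within two guesses, nobody can solve more than
$120-27=93$ within three. Because it solves $93$ within three, nobody can solve
more than $27$ within two.

When the strategy in~\eqref{eq:chain} is \CS itself, the two ends agree. Thus
the formula $\dim L_r=E_r$, on which the original proof rests, comes out as a
by-product.

\section{The multicolor game.}
\label{sec:color}

Kutin and Smithline~\cite{KS} also defined a version of the game played with a
deck of cards. For each rank $k\in[n]$ there are $s_k\ge1$ cards, with colors
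$0,\dots,s_k-1$. Let $m=s_1+\dots+s_n$. A secret is a row of $n$ cards, one of
each rank. We record it as a pair $(\sigma,\kappa)$, where $\sigma(i)$ is the
rank in position $i$ and $\kappa(k)$ is the color of rank $k$, and we write $X$
for the set of all secrets. A guess may be any word of $n$ cards, and a
position is correct when both rank and color match.

In this game, \CS starts from the identity with every color equal to $0$. Each
incorrect card moves clockwise to the next wrong position, making a full lap if
there is only one wrong position. The color of rank $k$ goes up by one each
time that rank completes a circuit back to position $k$.

\begin{theorem}[Smithline~\cite{smithline}]
\label{thm:color}
In the multicolor game, for every $r\ge1$, no deterministic strategy solves
more secrets within $r$ guesses than \CS.
\end{theorem}

\begin{proof}
We check the ingredients of~\eqref{eq:chain}, with $m$ in place of $n$ and
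$|X|$ in place of $n!$.

First we count guesses. After traveling $t$ steps in all, rank $k$ sits in
position $k+t$ modulo $n$ and has color $\lfloor t/n\rfloor$. It is therefore
correct exactly when $t$ equals $n\kappa(k)$ plus its initial distance from
Section~\ref{sec:count}. Until then its destination is a wrong position, so it
never overshoots. The cards travel a total of $n$ steps per round, so the
number of unsuccessful guesses is, as found in~\cite{KS},
\[
	h=\exc(\sigma)+\kappa(1)+\dots+\kappa(n).
\]
Since $h\le m-1$, we may assume that $r<m$. Replacing $\sigma$ by $\sigma^*$ and
each $\kappa(k)$ by $s_k-1-\kappa(k)$ is an involution of $X$ that takes $h$ to
$m-1-h$. So if $E'_r$ is the number of secrets that \CS solves within $r$
guesses, then $E'_r+E'_{m-r}=|X|$.

Next, identify the cards with the numbers $1,\dots,m$, and let $C_k$ be the set
of cards of rank $k$. Let $x_i$ be the function on $X$ giving the card in
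position $i$, and define $L_r$ as before. The proof of
Proposition~\ref{prop:strategy} used only that the secrets form a finite set of
words with real letters, so it applies unchanged.

Finally, we need a substitute for the sign. For $v\in[m]$, let
$\lambda(v)=\prod_{u\in[m]\setminus\{v\}}(v-u)^{-1}$. Then
\begin{equation}
\label{eq:lagrange}
	\sum_{v\in[m]}\lambda(v)v^a=0\qquad\text{for } 0\le a\le m-2,
\end{equation}
as we see by comparing coefficients of $z^{m-1}$ in the interpolation formula
$z^a=\sum_v \lambda(v)v^a\prod_{u\ne v}(z-u)$. Define a nowhere-zero function on
$X$ by $\varepsilon=\sgn(\sigma)\lambda(x_1)\cdots\lambda(x_n)$. If
$0\le a_i\le m-2$ for all $i$, then
\[
	\sum_{X}\varepsilon\,x_1^{a_1}\cdots x_n^{a_n}
	=\sum_{\sigma\in S_n}\sgn(\sigma)\prod_{i=1}^n\ \sum_{v\in C_{\sigma(i)}}\lambda(v)v^{a_i}
	=\det\Bigl(\sum_{v\in C_k}\lambda(v)v^{a_i}\Bigr)_{i,k\in[n]}.
\]
By~\eqref{eq:lagrange}, every row of this matrix sums to zero, so the
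determinant vanishes. Hence multiplication by $\varepsilon$ maps $L_{m-r}$
injectively into the orthogonal complement of $L_r$. If a strategy solves $N$
secrets within $r$ guesses, we conclude that
\[
	N\le\dim L_r\le|X|-\dim L_{m-r}\le|X|-E'_{m-r}=E'_r.\qedhere
\]
\end{proof}

Randomized strategies are handled by conditioning, as in
Corollary~\ref{cor:random}.

\section{Connections with earlier work.}
\label{sec:earlier}

The closest work is that of Kutin, Smithline, and Vatter~\cite{KSV}. The use of
polynomials of bounded degree in each variable is their idea, and our proof of
Proposition~\ref{prop:strategy} is a dual form of their triangularity
argument~\cite[Proposition~14]{KSV}. Our contribution is to use that
proposition twice, with Proposition~\ref{prop:sign} in between. This removes
the descent monomials, the order on monomials, the straightening by symmetric
polynomials, and the equidistribution of descents and excedances. In the
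multicolor game it removes the Koszul complexes of~\cite{smithline}. Those
longer arguments do give algebraic information that ours does not, namely a
monomial basis in one case and a filtered resolution in the other.

The distance argument of Section~\ref{sec:count} is a variation on the count of
wraparounds in~\cite{KS}. It is also the familiar averaging principle for
juggling patterns; see Buhler, Eisenbud, Graham, and Wright~\cite{BEGW}.

Li and Zhu~\cite{LZ} used an adaptive setter to show that $n$ guesses are needed
in the worst case. The proof of Proposition~\ref{prop:strategy} can be read as
instructions for such a setter, and for $n\ge2$ the choice $w=\sgn$, $r=n-1$
recovers their bound.

The cancellation in Proposition~\ref{prop:sign} is the classical fact that a
generalized Vandermonde determinant with a repeated exponent is zero.
Orthogonality between polynomials of complementary degrees on a finite set is
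a standard theme in Cayley--Bacharach theory~\cite{EGH} and in the study of
evaluation codes~\cite{LSV}. Nearer to our setting,
Ercan~\cite[Appendix~B]{ercan} proves a complementary annihilator identity
involving bounded exponents in the coinvariant algebra. That proof also uses
the symmetry of the Eulerian numbers, but it takes the classical descent
filtration as an input. Here the dimensions are supplied by the game.

\section{Further work.}
\label{sec:open}

Propositions~\ref{prop:strategy} and~\ref{prop:sign} together give a statement
that mentions no polynomials. If $1\le r<n$, one strategy solves the set $F$
within $r$ guesses, and another solves the set $G$ within $n-r$ guesses, then
$|F|+|G|\le n!$. Is there a natural injection from $F$ into $S_n\setminus G$
that explains this?

Proposition~\ref{prop:strategy} holds for any finite dictionary of secrets and
any labeling of the alphabet by distinct real numbers. It is sharp for
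permutations and for multicolor permutations. It would be interesting to know
for which other dictionaries a single strategy attains it for every $r$.

\end{document}
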